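\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\hx}{\widehat{\xi}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Energy cascades for Schr\"odinger maps]
{Finite-time energy cascades for smoothly forced Schr\"odinger maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Schr\"odinger map equation
\begin{equation*}
\partial_tu=u\times(\Delta u+h)\,\text{ on }\,[0,1)\times\T^d,\qquad d\geq3,
\end{equation*}
with a suitable field $h\in C^\infty(\R\times\T^d)$, has a smooth solution that
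starts from a constant map and sends all of its energy to infinite frequency at
time $1$. As it blows up, the solution converges to a constant in $C^\alpha$ for
every $\alpha<1$. The target is the sphere or the hyperbolic plane, and the lost
energy is any prescribed positive number.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

This paper concerns singularities of Schr\"odinger maps in an external field,
\begin{equation}\label{eq}
\begin{cases}
&\partial_tu=u\times(\Delta u+h)\,\text{ on }\,[0,1)\times\T^d;\\
&u(0)=Q,
\end{cases}
\end{equation}
where $\T=\R/2\pi\Z$, $Q=(0,0,1)$, and $h$ is a smooth $\R^3$-valued function.
When $u$ takes values in $\mathbb{S}^2$, this is the undamped Landau--Lifshitz
equation of an isotropic ferromagnet in the applied magnetic field $h$.

We treat the sphere and the hyperbolic plane together. For $\mu\in\{1,-1\}$ let
\begin{equation*}
\langle a,b\rangle=\mu(a_1b_1+a_2b_2)+a_3b_3,
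\end{equation*}
and let $a\times b$ be the usual vector product with its third component
multiplied by $\mu$. Let $S_\mu$ be the component of
$\{a\in\R^3:\langle a,a\rangle=1\}$ that contains $Q$, with the metric
$\mu\langle\cdot,\cdot\rangle$. Thus $S_1=\mathbb{S}^2$ and
$S_{-1}=\mathbb{H}^2$. The energy of a map $f:\T^d\to S_\mu$ is
\begin{equation*}
\mathcal{E}(f)=\frac{\mu}{2}\int_{\T^d}\sum_{l=1}^d\langle\partial_lf,\partial_lf\rangle.
\end{equation*}
Our main result is the following.

\begin{theorem}\label{Main1}
(a) Assume $d\geq3$, $\mu\in\{1,-1\}$, and $E_\ast>0$. Then there are a field
$h\in C^\infty(\R\times\T^d:\R^3)$, supported in $[0,1]\times\T^d$, and a solution
$u\in C^\infty([0,1)\times\T^d:S_\mu)$ of \eqref{eq} such that
\begin{equation*}
\lim_{t\to1}\mathcal{E}(u(t))=E_\ast.
\end{equation*}

(b) For every $\alpha\in(0,1)$ this solution satisfies
\begin{equation*}
\lim_{t\to1}\big(\|u(t)-Q\|_{C^\alpha}+\|\nabla u(t)\|_{L^1}\big)=0.
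\end{equation*}
In particular $\|u(t)\|_{H^\sigma}\to\infty$ for every $\sigma>1$, and
$\|\nabla u(t)\|_{L^p}\to\infty$ for every $p>2$.

(c) Extended by $Q$ for $t\notin[0,1)$, the map $u$ is a weak solution on
$\R\times\T^d$. It belongs to $L^\infty(\R:H^1)\cap C(\R:C^\alpha)$ for every
$\alpha<1$, it is smooth for $t\neq1$, and its energy drops from $E_\ast$ to $0$ at
$t=1$.
\end{theorem}

The norms $C^\alpha$, $\alpha>0$, are subcritical for the scaling of the equation,
and a bound on any one of them prevents blow-up for the harmonic map heat flow.
Theorem \ref{Main1} shows that none of them controls the solutions of \eqref{eq}.
This remains so for arbitrarily small energy, for a negatively curved target, and
for a field that is arbitrarily small in any given $C^r$ norm, since $h$ vanishes
to infinite order at $t=1$ and we may start the solution shortly before that time.
The singularity also leaves no trace in the limiting map. By time reversal, a
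weak solution with constant data and a smooth field can acquire any amount of
energy instantly, while being smooth for all $t>0$.

The field is essential in our proof. We do not show that such a cascade occurs
when $h\equiv0$. Nor do we settle the main open problem of the subject, the
large-data regularity conjecture in dimension $d=2$; our mechanism needs three
space dimensions.

For $h\equiv0$, local existence of smooth solutions goes back to \cite{SuSuBa},
\cite{DiWa}, and \cite{Ga}. On $\R^d$, Ionescu and Kenig \cite{IoKe} used local
smoothing to prove well-posedness for small data in $H^\sigma$, $\sigma>(d+1)/2$,
and Bejenaru \cite{Be} reached $\sigma>d/2$. This line of work led to global
regularity for small data in the critical space \cite{BIKT}. On $\T^d$ there is no
local smoothing, and the range $\sigma>(d+1)/2$, $d\geq3$, was obtained only
recently by Tu and Zhou \cite{TuZh}. Finite-time blow-up for maps
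$\R^2\to\mathbb{S}^2$ was constructed in \cite{MeRaRo}, \cite{Pe}, and \cite{JXYZ}.
Those solutions concentrate a harmonic sphere, so they lose the energy $4\pi$ and
have no uniform modulus of continuity. We are not aware of an earlier example,
with or without a smooth field, in which a smooth Schr\"odinger map loses energy
at a singularity while remaining equicontinuous.

Resonant transfer of energy on tori was introduced as a rigorous tool for the
cubic Schr\"odinger equation in \cite{CKSTT}; see also \cite{HPTV}. In those works
the growth of norms takes a long or an infinite time. The idea of organizing a
finite-time singularity as a sequence of separate, essentially complete transfers
of energy is taken from Tao \cite{Ta}. Building a singularity one scale at a time,
with the errors placed in a regular force, is the strategy of C\'ordoba and
Mart\'{\i}nez-Zoroa \cite{CoMa} for fluid equations. For smooth forces in that
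setting see \cite{AlBuCo} and \cite{LeRe}, the latter a simplified proof of
OpenAI's forced Navier--Stokes blow-up. The time-reversed form of Theorem
\ref{Main1} is similar in spirit to the instantaneous blow-up of \cite{ChDaPa}.

The proof has three ingredients. Write the points of $\T^3$ as
$(x,y)\in\T^2\times\T$. By a \emph{beam} we mean a wave with frequency
$\xi\in\Z^2$ in $x$, $|\xi|\approx N$, whose energy is of order $1$ and is
concentrated in a layer of width $\ell$ in $y$.

First, the derivative in the nonlinearity makes a beam very sensitive to low
frequencies. A low-frequency wave of amplitude $\varepsilon$ acts on it as a
potential of size at least $N\varepsilon^2$. On $\R^d$ this interaction is tamed
by local smoothing, but on the torus it persists. We can therefore trap, split,
and move beams using waves of amplitude $N^{-1/2}$, and these waves can be
maintained by a field that is small in $C^\infty$.

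Second, in the presence of a spin wave of amplitude $\beta$, two beams with
orthogonal frequencies $\xi_1,\xi_2$ combine into one beam with frequency
$\xi_1+\xi_2$. The leading-order dynamics is the classical $\sech$--$\tanh$
solution of the three-wave system \cite{ABDP}, and the transfer takes a time
$\tau\approx\ell^{1/2}/\beta$. Since $\ell$ is small, the times $\tau$ can be
summable even though $\beta$ vanishes to infinite order at $t=1$.

Third, we adjust the traps so that the transfer is complete to any order in $1/N$.
For this we use adiabatic expansions (compare \cite{Ne}) and an exact form of the
Manley--Rowe conservation laws. Four beams with frequencies $i^j\xi$,
$j\in\Z/4\Z$, are then replaced by four beams with frequencies $i^j(1+i)\xi$, and
what is left over is small enough to be removed by the field. This step is
repeated infinitely often.

In section \ref{reduc} we pass to a rotating frame and reduce Theorem \ref{Main1}
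to Theorem \ref{Main2}. Section \ref{notation} contains notation and three
elementary lemmas. In section \ref{approx} we construct the approximate solutions
that transport and combine beams. In section \ref{proof} we assemble them and
prove Theorem \ref{Main2}.

\section{Preliminary reductions}\label{reduc}

By adding variables on which nothing depends, we may assume $d=3$. We have
\begin{equation}\label{triple}
a\times(b\times c)=\langle a,c\rangle b-\langle a,b\rangle c,
\end{equation}
and the linear maps $\exp(a\times)$ preserve both $\times$ and
$\langle\cdot,\cdot\rangle$. As in \cite{IoKe} we use the stereographic coordinate
\begin{equation*}
v=\Pi(z)=\frac{(2\re z,\,2\im z,\,1-\mu|z|^2)}{1+\mu|z|^2},\qquad|z|<1.
\end{equation*}
In this coordinate the metric is $4(1+\mu|z|^2)^{-2}|dz|^2$ and $v\times$ is
multiplication by $i$. For $\mathbf{G}\in\R^3$, with $G_+=G_1+iG_2$, the tangent
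vectors $v\times\Delta v$ and $v\times\mathbf{G}$ correspond to
\begin{equation}\label{dict}
i\Big[\Delta z-\frac{2\mu\overline z(\nabla z)^2}{1+\mu|z|^2}\Big]
\quad\text{ and }\quad
\frac i2(G_+-\mu\overline{G_+}z^2)-iG_3z,
\end{equation}
where $(\nabla z)^2=\sum_l(\partial_lz)^2$.

Fix $k=(2,1)\in\Z^2$ and $\mathbf{e}=(0,1,0)$. Given a smooth real function
$\beta(t)$ with $|\beta|\leq1/2$, let
\begin{equation*}
n_3=(1-\mu\beta^2)^{1/2},\qquad\bn=(\beta,0,n_3)=\exp(\vartheta\,\mathbf{e}\times)Q,
\end{equation*}
where $\beta=\sin\vartheta$ if $\mu=1$ and $\beta=\sinh\vartheta$ if $\mu=-1$. Let
\begin{equation*}
R(t,x)=\exp\big((k\cdot x-|k|^2t)\,Q\times\big)\exp(-\vartheta(t)\,\mathbf{e}\times).
\end{equation*}
Then $R\bn=Q$, $R^{-1}\partial_{x_l}R=k_l\bn\times$, and
$R^{-1}\partial_tR=-(|k|^2\bn+\vartheta'\mathbf{e})\times$. Hence $u=Rv$ solves the
equation in \eqref{eq} if and only if
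\begin{equation}\label{frame}
\partial_tv=v\times\Big[\sum_{l=1}^2(\partial_{x_l}+k_l\bn\times)^2v+\partial_y^2v+\mathbf{G}\Big],
\qquad\mathbf{G}=R^{-1}h-|k|^2\bn-\vartheta'\mathbf{e}.
\end{equation}
By \eqref{triple}, the right-hand side equals
\begin{equation*}
v\times\Delta v-2\langle v,\bn\rangle\,k\cdot\nabla_xv+|k|^2\langle v,\bn\rangle\,v\times\bn+v\times\mathbf{G}.
\end{equation*}
Let $X(t)=2k\int_0^tn_3$. For complex-valued functions $z$ and $H$, evaluated at
$(t,x-X(t),y)$, we set
\begin{equation*}
v=\Pi(z),\qquad\mathbf{G}=-|k|^2n_3\bn-2(\re H,\im H,0).
\end{equation*}
In view of \eqref{dict}, equation \eqref{frame} becomes $F=0$, where
\begin{equation}\label{F}
F=(i\partial_t+\Delta)z-\cN(z,H),
\end{equation}
\begin{equation}\label{N}
\begin{split}
\cN(z,H)=\frac{2\mu\overline z(\nabla z)^2}{1+\mu|z|^2}-2i\nu\,k\cdot\nabla_xz
&+|k|^2\nu\Big[n_3z-\frac\beta2(1-\mu z^2)\Big]\\
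&+H-\mu\overline Hz^2,
\end{split}
\end{equation}
and
\begin{equation*}
\nu=\langle v,\bn\rangle-n_3=\mu\,\frac{\beta(z+\overline z)-2n_3|z|^2}{1+\mu|z|^2}.
\end{equation*}
We call $F$ the \emph{residual} of $(\beta,z,H)$.

Even if $F\neq0$, the map $u=R\,\Pi(z)$ solves $\partial_tu=u\times(\Delta u+h)$
exactly, with
\begin{equation}\label{h}
h=|k|^2(1-n_3)Q+R\big[\vartheta'\mathbf{e}-2(\re H,\im H,0)-d\Pi_z(F)\big].
\end{equation}
Indeed, the residual adds $d\Pi_z(-iF)=-v\times d\Pi_z(F)$ to $\partial_tv$.

Let $[f]_r(t)$ denote the supremum at time $t$ of all the space-time derivatives
of $f$ of order at most $r$. It suffices to prove the following.

\begin{theorem}\label{Main2}
Assume $M>0$. Then there are $t_0\in(0,1)$ and smooth functions $\beta(t)$,
$z(t,x,y)$, $H(t,x,y)$, defined for $t\in[t_0,1)$, with $|\beta|,|z|\leq1/2$ and
the following properties as $t\to1$.

(a) For every $r\geq1$,
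\begin{equation*}
[\beta]_r+[H]_r+[F]_r\,(1+[z]_r)^r\to0.
\end{equation*}

(b) For every $\alpha\in(0,1)$,
\begin{equation*}
\|z\|_{C^\alpha}+\|\nabla z\|_{L^1}\to0\quad\text{ and }\quad
\|\nabla z\|_{L^2}^2\to16\pi^2M.
\end{equation*}
\end{theorem}

To deduce Theorem \ref{Main1}, take $M=E_\ast/(32\pi^2)$. Multiply $\beta,z,H$ by
a smooth cutoff in $t$ that vanishes near $t_0$ and equals $1$ near $1$, and extend
them by $0$ to $t\leq t_0$. Let $u=R\,\Pi(z)$ and define $h$ by \eqref{h}. Then
$u=Q$ and $h=0$ for $t\leq t_0$. By (a) and the chain rule, every derivative of $h$
tends to $0$ uniformly as $t\to1$, so $h$ extends smoothly by $0$. Also
\begin{equation*}
u-Q=R(v-\bn),\qquad\nabla u=R\,\nabla v+O(|z|+|\beta|).
\end{equation*}
Thus (b) gives the limits in Theorem \ref{Main1} (a) and (b), and the divergence of
the higher norms follows by interpolation. Part (c) follows from the divergence
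form $u\times\Delta u=\sum_l\partial_l(u\times\partial_lu)$, since $u$ is
continuous and bounded in $H^1$.

\section{Notation and preliminary lemmas}\label{notation}

In this section and the next we fix $M$, an integer $r\geq1$, and a large integer
$K$. Let $\gamma=1/(1000r)$. We use three parameters, a frequency $N$, a width
$\ell$, and a time scale $\tau$, subject to
\begin{equation}\label{param}
N^{-2\gamma}\leq\ell\leq N^{-\gamma},\qquad\ell^{2\gamma}\leq\tau\leq\ell^\gamma.
\end{equation}
The frequency $N$ is always assumed sufficiently large. Let $\Lambda=\log N$ and
$\eta=\ell/\tau$. Then
\begin{equation*}
\ell\leq\eta\leq\tau^{10},\qquad\tau\leq N^{-\gamma^2},\qquad\ell^{-20}\leq N^{1/20}.
\end{equation*}
Constants may depend on $M,r,K$, but not on $N,\ell,\tau$.

We work with functions of a slow time $s$, which ranges over an interval of length
at most $C\Lambda^2$, and of a variable $Y\in\R$. \emph{From now on
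$f=O(\varepsilon)$ means that}
\begin{equation*}
|\partial_s^a\partial_Y^bf(s,Y)|\leq C_{a,b}\,\Lambda^{C_{a,b}}\,\varepsilon
\quad\text{ for all }a,b\geq0.
\end{equation*}
Here $\varepsilon$ may depend on $s$. In each construction there will be one or
two \emph{centers} $Y_c(s)$, and we put
\begin{equation*}
\varpi(s,Y)=\sum_{Y_c}e^{-c_0|Y-Y_c(s)|},
\end{equation*}
where $c_0>0$ is any sufficiently small constant. We write
$f=O_\varpi(\varepsilon)$ if the bounds above hold with $\varepsilon\varpi$ in
place of $\varepsilon$. For a trigonometric polynomial in some angular variables,
these notations mean that the degree is bounded by a constant and that each
coefficient satisfies the bound.

A quantity is \emph{negligible} if it is $O(N^{-K+C})$, where $C$ is an absolute
constant. For a quantity measured with weights, the weights are kept in this
bound. In particular $e^{-c\Lambda^2}$ is negligible for every $c>0$. An expression
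$\mathcal{G}(U)$ has \emph{Lipschitz constant $O(\kappa)$} if $U,U'=O(1)$ and
$U-U'=O(\varepsilon)$, with $\varepsilon$ constant, imply
$\mathcal{G}(U)-\mathcal{G}(U')=O(\kappa\varepsilon)$, again with the appropriate
weights. Since the notation includes all derivatives, $\mathcal{G}$ may contain
derivatives of $U$.

\begin{lemma}\label{iter}
Let $\mathcal{T}$ map tuples $U=(U_1,\ldots,U_J)=O(1)$ to tuples of size $O(1)$.
Assume that its $j$th component has Lipschitz constant $O(1)$ in
$U_1,\ldots,U_{j-1}$ and $O(\tau)$ in $U_j,\ldots,U_J$. Then there is $U=O(1)$ such
that $\mathcal{T}U-U$ is negligible. Any two such tuples differ by a negligible
amount.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{iter}]
By induction on $j$, the first $j$ components of $\mathcal{T}^j$ have Lipschitz
constant $O(\tau)$. Hence $\mathcal{S}=\mathcal{T}^{Jn}$ has Lipschitz constant
$O(\tau^n)=O(N^{-K})$ if $n=\lceil K/\gamma^2\rceil$. We take $U=\mathcal{S}(0)$,
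so that $\mathcal{T}U-U=\mathcal{S}(\mathcal{T}0)-\mathcal{S}(0)$. If
$\mathcal{T}U'-U'$ is negligible, then so are $\mathcal{S}U'-U'$ and
$\mathcal{S}U'-U$.
\end{proof}

Let $V(s,Y)=O(1)$ be a real potential supported within a bounded distance of the
centers, and let $\cL=-\partial_Y^2+V$. We say that $V$ is a \emph{trap} if, for
some constant $c>0$ and all $s$, the lowest eigenvalue $E(s)$ of $\cL$ is at most
$-c$ and the rest of the spectrum lies in $[E+c,\infty)$. We also allow $V$ to be
even in $Y$, with the gap holding only on even functions; in that case all
functions are taken to be even. Let $\Phi(s,\cdot)>0$ be the normalized ground
state, and let $(\cdot,\cdot)$ be the inner product of $L^2_Y$. We define
$(E-\cL)^{-1}$ to be $0$ on $\Phi$.

\begin{lemma}\label{resolvent}
If $V$ is a trap then $E=O(1)$ and $\Phi=O_\varpi(1)$. If
$g=O_\varpi(\varepsilon)$ then $(E-\cL)^{-1}g=O_\varpi(\varepsilon)$.
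\end{lemma}

\begin{proof}[Proof of Lemma \ref{resolvent}]
The operator $(-\partial_Y^2-E)^{-1}$ is convolution with
$(2|E|^{1/2})^{-1}e^{-|E|^{1/2}|Y|}$. It preserves pointwise bounds by $\varpi$ if
$c_0\leq c^{1/2}/2$. Since $V$ is supported near the centers, the identity
$\Phi=-(-\partial_Y^2-E)^{-1}(V\Phi)$ gives the pointwise bound on $\Phi$. For
$f=(E-\cL)^{-1}g$, the gap bounds $\|f\|_{L^2}$, and the pointwise bound follows
from
\begin{equation*}
(-\partial_Y^2-E)f=-g+(g,\Phi)\Phi-Vf.
\end{equation*}
The same identities control the $Y$ derivatives. For the $s$ derivatives we argue
by induction, using $\partial_sE=(\Phi\,\partial_sV,\Phi)$ and
$\partial_s\Phi=(E-\cL)^{-1}(\Phi\,\partial_sV)$, and differentiating the relations
$(E-\cL)f=g-(g,\Phi)\Phi$ and $(f,\Phi)=0$.
\end{proof}

A nonzero, nonpositive potential in $C_0^\infty(\R)$ has a negative and simple
lowest eigenvalue. By continuity, the spectral conditions in the definition of a
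trap hold uniformly on compact families of such potentials. We fix one such
potential $V_\ast$, even and supported in $[-1,1]$, with lowest eigenvalue $E_0$
and ground state $\Phi_0$. For $D\geq0$ let
\begin{equation*}
U_D(Y)=V_\ast(Y+D)+V_\ast(Y-D),
\end{equation*}
with lowest eigenvalue $E^D$ and ground state $\Phi^D$.

\begin{lemma}\label{wells}
(a) On even functions, the potentials $U_D$ satisfy the spectral conditions of a
trap uniformly in $D\geq0$. If $D=\Lambda^2$ then $E^D-E_0$ and
$\Phi^D-\Psi^D$ are negligible, where
$\Psi^D=2^{-1/2}[\Phi_0(\cdot+D)+\Phi_0(\cdot-D)]$ and the centers are $\pm D$.

(b) There are $D_\ast>0$ and a real function $W\in C_0^\infty(\R)$ such that
\begin{equation}\label{tune}
E^{D_\ast}=2E_0,\qquad\int_\R W(Y)\big[\Phi^{D_\ast}(Y)^2-\Phi_0(Y+D_\ast)^2\big]\,dY=1.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{wells}]
By the min-max principle, $E^D\leq E_0<0$. Consider normalized even eigenfunctions
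with $D\to\infty$ and eigenvalues at most $E_0+o(1)$. As in Lemma \ref{resolvent},
they decay exponentially away from $\pm D$, uniformly in $D$. Along a subsequence,
their restrictions to $Y>0$, translated by $D$, converge in $L^2$ to an
eigenfunction of $-\partial_Y^2+V_\ast$ with eigenvalue at most $E_0$. The limit is
therefore $\pm2^{-1/2}\Phi_0$. It follows that two such eigenfunctions cannot be
orthogonal, which proves that the gap is uniform. It also follows that
$E^D\to E_0$ and $(\Psi^D,\Phi^D)\to1$.

Next, $(-\partial_Y^2+U_D-E_0)\Psi^D=O_\varpi(e^{-cD})$. Pairing with $\Phi^D$
gives $E^D-E_0=O(e^{-cD})$, and Lemma \ref{resolvent} completes the proof of (a).

For (b), testing $-\partial_Y^2+2V_\ast$ on $\Phi_0$ shows that
$E^D\leq2E_0-\|\Phi_0'\|_{L^2}^2$ at $D=0$. Since $E^D\to E_0>2E_0$ as
$D\to\infty$, the number $D_\ast$ exists by continuity. The positive functions
$\Phi^{D_\ast}$ and $\Phi_0(\cdot+D_\ast)$ are different, because the difference of
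the corresponding potentials is not constant. Hence $W$ exists.
\end{proof}

\section{Approximate solutions}\label{approx}

In this section $y\in\R$. We use the variables
\begin{equation*}
s=(t-t_\ast)/\tau,\qquad Y=(y-y_0(s))/\ell,
\end{equation*}
where $t_\ast$ is a constant. A \emph{configuration} consists of the following
data.

(i) Either one frequency $\xi_1$ of length $N$ or $\sqrt2N$, or two orthogonal
frequencies $\xi_1,\xi_2$ of length $N$. In the second case we set
$\xi_3=\xi_1+\xi_2$. The frequencies belong to $\Z^2$ and are parallel to a
coordinate axis or to a diagonal. We write $\hx_j=\xi_j/N$.

(ii) Real functions $y_0(s)$ and $\sigma(s)$ with $y_0',\sigma=O(1)$. We set
\begin{equation}\label{beta}
\beta=\ell^{1/2}\tau^{-1}\sigma(s).
\end{equation}

(iii) An $\R^2$-valued function $\bV=\bV^0+\ell\bV^1$ of $(s,Y)$, supported within
a bounded distance of the centers, with $\bV^0,\bV^1=O(1)$ and $|\bV|\leq C$. We
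write $V_j^0=\hx_j\cdot\bV^0$, $V_j^1=\hx_j\cdot\bV^1$, and
$\cL_j=-\partial_Y^2+V_j^0$.

(iv) Four frequencies $\kappa_l=P_lb_l$, $l=1,\ldots,4$, where $b_1=b_3=(2,1)$,
$b_2=b_4=(1,2)$, and the $P_l$ are integers with $P_l\approx\ell^{-2l}$. We write
$\bV=v_1b_1+v_2b_2$, $v_3=v_1$, $v_4=v_2$. We are also given bounded constants
$C_l\geq1+\sup|v_l|$ and real functions $\chi_l(s)=O(1)$ with $\chi_1=\chi_2$,
$\chi_3=\chi_4$, and $\chi_1^2+\chi_3^2=1$.

The \emph{control wave} of the configuration is
\begin{equation}\label{w}
w=\sum_{l=1}^4w_le^{i\varphi_l},\qquad
w_l=\chi_l(s)\Big[\frac{C_l-\mu v_l(s,Y)}{4NP_l\ell^2}\Big]^{1/2},\qquad
\varphi_l=\kappa_l\cdot x.
\end{equation}
It is chosen so that
\begin{equation}\label{pot}
-4\mu\sum_lw_l^2\kappa_l=N^{-1}\ell^{-2}\big[\bV+\mathbf{C}(s)\big],\qquad
\mathbf{C}=-\mu\sum_l\chi_l^2C_lb_l.
\end{equation}
We have
\begin{equation}\label{wsize}
w=O(N^{-1/2}),\quad\nabla w=O(N^{-1/2}\ell^{-5}),\quad
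(i\partial_t+\Delta)w=O(N^{-1/2}\ell^{-13}).
\end{equation}
The beams have the phases
\begin{equation*}
\theta_j=\xi_j\cdot x-|\xi_j|^2t-\int\omega_j\,dt,
\end{equation*}
where the real functions $\omega_j(s)=O(\ell^{-2})$ are to be determined. With two
frequencies we set $\theta_3=\theta_1+\theta_2$ and $\omega_3=\omega_1+\omega_2$.
This is consistent because $|\xi_3|^2=|\xi_1|^2+|\xi_2|^2$.

We regard $\theta=\theta_1$ or $\theta=(\theta_1,\theta_2)$, and
$\varphi=(\varphi_1,\ldots,\varphi_4)$, as independent angular variables, on which
$\partial_t$ and $\nabla_x$ act through the chain rule. A harmonic
$e^{i(m\cdot\theta+p\cdot\varphi)}$ is \emph{low} if $m=0$, \emph{resonant} if it
is one of the $e^{i\theta_j}$, and \emph{nonresonant} otherwise. Its \emph{charge}
is the sum of all the components of $m$ and $p$. We will always have
$z=O(N^{-1/2})$. Thus, with a negligible error, we may replace $(1+\mu|z|^2)^{-1}$
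in $\cN$ by its Taylor polynomial of degree $K$ in $|z|^2$. Then $\cN$ acts on
trigonometric polynomials.

Let $w^0$ be the wave \eqref{w} with $\bV=0$. The map
$H\to H+(i\partial_t+\Delta)w^0-\cN(w^0,H)$ has Lipschitz constant $O(N^{-1})$. By
Lemma \ref{iter} there is $H^0(s,\varphi)=O(N^{-1/2}\ell^{-13})$ such that the
residual $F^0$ of $(\beta,w^0,H^0)$ is negligible. Our ansatz is
\begin{equation}\label{ansatz}
z=w+\zeta,\quad\zeta=z_0\Big[\sum_jA_je^{i\theta_j}+\varrho B\Big],\quad
H=H^0+N^{-1/2}\ell^{-13}\widehat H,
\end{equation}
where
\begin{equation*}
z_0=N^{-1}\ell^{-1/2},\qquad\varrho=N^{-1/2}\ell^{3/2}.
\end{equation*}
Here $A_j,B,\widehat H=O_\varpi(1)$, the function $B$ contains only nonresonant
harmonics, and $\widehat H$ contains only low harmonics. We first compute the
residual.

\begin{lemma}\label{expand}
(a) The coefficient of $e^{i\theta_j}$ in $\ell^2z_0^{-1}F$ is
\begin{equation}\label{env}
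\begin{split}
i\ell\eta\,\partial_sA_j&-i\eta y_0'\,\partial_YA_j+(\ell^2\omega_j-\hx_j\cdot\mathbf{C}-\cL_j)A_j\\
&-\ell(V_j^1+S_j)A_j-\ell\eta\,\sigma T_j-\ell^2\mathcal{R}_j.
\end{split}
\end{equation}
Here $S_j$ is the real function
\begin{equation*}
S_j=-2\mu|\hx_j|^2|A_j|^2-4\mu\sum_{l\neq j}(\hx_j\cdot\hx_l)|A_l|^2.
\end{equation*}
With one frequency $T_1=0$, and with two frequencies
\begin{equation*}
(T_1,T_2,T_3)=2\mu(k\cdot\hx_3)\,(\overline{A_2}A_3,\ \overline{A_1}A_3,\ A_1A_2).
\end{equation*}
The remainder $\mathcal{R}_j$ is $O_\varpi(1)$ and has Lipschitz constant $O(1)$ in
$(A,B,\widehat H,\bV)$.

(b) The nonresonant part and the low part of the equation $F=F^0$ can be written
as
\begin{equation}\label{BH}
B=\mathcal{B},\qquad\widehat H=\mathcal{H}.
\end{equation}
The expressions $\mathcal{B},\mathcal{H}$ are $O_\varpi(1)$, with Lipschitz
constants $O(1)$ in $(A,\bV)$ and $O(\tau)$ in $(B,\widehat H,\ell^2\omega)$.
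\end{lemma}

\begin{proof}[Proof of Lemma \ref{expand}]
Expand $\cN(w+\zeta,H)$ into monomials. Those that do not contain $\zeta$ or
$\overline\zeta$ are low. For the others we use \eqref{wsize} and the bounds
$\zeta=O_\varpi(z_0)$, $\nabla_x\zeta=O_\varpi(Nz_0)$,
$\partial_y\zeta=O_\varpi(\ell^{-1}z_0)$. We single out four terms:
\begin{equation}\label{four}
\begin{split}
&2\mu\overline\zeta(\nabla_x\zeta)^2=O_\varpi(\ell^{-1}z_0),\\
&4\mu\overline w\,\nabla_xw\cdot\nabla_x\zeta=O_\varpi(\ell^{-5}z_0),\\
&-2i\mu\beta(\zeta+\overline\zeta)\,k\cdot\nabla_x\zeta=O_\varpi(\tau^{-1}z_0),\\
&2\mu\overline w(\nabla_x\zeta)^2-2i\mu\beta(w+\overline w)\,k\cdot\nabla_x\zeta
=O_\varpi(N^{1/2}\ell^{-1/2}z_0).
\end{split}
\end{equation}
Every other monomial that contains $\zeta$ or $\overline\zeta$ is $O_\varpi(z_0)$.
Indeed, if it has two factors $\nabla_x\zeta$, it has at least three further
factors, and is $O_\varpi(N^{-1/2}\ell^{-1/2}z_0)$. If it has one factor
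$\nabla_x\zeta$, then either it is $4i\mu n_3|w|^2k\cdot\nabla_x\zeta$, which is
$O_\varpi(z_0)$, or the product of its other factors is $O(N^{-3/2}\ell^{-6})$. If
it has no factor $\nabla_x\zeta$, the bound is immediate.

We extract the resonant harmonics from \eqref{four}. The part that involves $B$ is
$O_\varpi(N^{1/2}\ell^{-1/2}\varrho z_0)=O_\varpi(\ell z_0)$, and we include it in
$\mathcal{R}_j$. So we may set $B=0$. The first line then gives
$\ell^{-1}z_0S_jA_j$, because a relation $\theta_a+\theta_b=\theta_c+\theta_j$
forces $\{a,b\}=\{c,j\}$. In the second line only the products of $w_l$ with itself
contribute. By \eqref{pot} they give $\ell^{-2}z_0\,\hx_j\cdot(\bV+\mathbf{C})A_j$.
The third line gives $\tau^{-1}z_0\sigma T_j$, by \eqref{beta}. The fourth line is
linear in $w,\overline w$, so all of its harmonics have $p\neq0$. This proves
\eqref{env}.

On the coefficient of $e^{i(m\cdot\theta+p\cdot\varphi)}$, the operator
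$i\partial_t+\Delta$ acts as $-\Omega+O(\ell^{-2})$, where
\begin{equation*}
\Omega=\sum_jm_j(m_j-1)|\xi_j|^2+2\Big(\sum_jm_j\xi_j\Big)\cdot\Big(\sum_lp_l\kappa_l\Big)
+\Big|\sum_lp_l\kappa_l\Big|^2.
\end{equation*}
Recall that $m$ and $p$ are bounded. If some $m_j\notin\{0,1\}$ then
$\Omega\geq N^2$. For the remaining nonresonant harmonics, $\sum m_j\xi_j$ is one
of the vectors $\xi_j$ and $p\neq0$. We have $|\xi_j\cdot b_l|\geq N/\sqrt2$, and
the largest index $l$ with $p_l\neq0$ dominates the middle term. The last term is
at most $C\ell^{-16}$. Hence, for all nonresonant harmonics,
\begin{equation*}
|\Omega|\geq cN\ell^{-2},\qquad|\Omega|\varrho\geq cN^{1/2}\ell^{-1/2}.
\end{equation*}
We divide each nonresonant coefficient of $F$ by $\Omega\varrho z_0$. In view of
\eqref{four}, this gives the first equation in \eqref{BH}, with
$\mathcal{B}=O_\varpi(1)$.

For the second equation we divide the low part of $F-F^0$ by $N^{-1/2}\ell^{-13}$
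and solve for the term $H$ in \eqref{N}. The bound on $\mathcal{H}$ follows from
\eqref{wsize} and \eqref{four}, since $w-w^0$ is supported near the centers.

All these expressions are polynomial, and $w$ depends smoothly on $\bV$, so the
same estimates give the Lipschitz bounds. In $\mathcal{B}$ and $\mathcal{H}$, the
variable $B$ appears with the additional factor $\varrho$, the variable $\omega$
appears only multiplied by $\varrho B$, and $\widehat H$ appears only through
$\overline Hz^2$. This gives the constant $O(\tau)$.
\end{proof}

For each independent angle $\theta_j$ we define the \emph{mass}
\begin{equation*}
I_j(s)=N^2\int_\R\operatorname{Av}\frac{\im(\overline z\,\partial_{\theta_j}z)}{1+\mu|z|^2}\,dy,
\end{equation*}
where $\operatorname{Av}$ denotes the average over all the angles. Terms that are
linear in $\zeta$ have average zero, and $N^2z_0^2\ell=1$. Therefore
\begin{equation}\label{mass}
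I_j=\|A_j\|_{L^2_Y}^2+\|A_3\|_{L^2_Y}^2+O(N^{-1}),
\end{equation}
where the term $A_3$ is absent if there is one frequency. The error has Lipschitz
constant $O(N^{-1})$.

\begin{lemma}\label{noether}
We have
\begin{equation*}
\frac{dI_j}{dt}=2N^2\int_\R\operatorname{Av}\frac{\re(\overline F\,\partial_{\theta_j}z)}{(1+\mu|z|^2)^2}\,dy.
\end{equation*}
In particular, if $F$ is negligible then so is the variation of $I_j$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{noether}]
The differential of the one-form $\im(\overline z\,dz)/(1+\mu|z|^2)$ is
\begin{equation*}
\Sigma(f,g)=2(1+\mu|z|^2)^{-2}\im(\overline fg),
\end{equation*}
which is half the area form. Hence
$dI_j/dt=N^2\int\operatorname{Av}\Sigma(\dot z,\partial_{\theta_j}z)\,dy$, where
the dot is the $t$ derivative with $y$ and the angles fixed. By section
\ref{reduc}, the derivative $\dot v$ of $v=\Pi(z)$ is the sum of three terms: the
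right-hand side of \eqref{frame}, a combination of angular derivatives of $v$ with
coefficients that depend only on $t$, and $d\Pi_z(-iF)$.

The second term contributes nothing, since $\Sigma$ is exact. The first
contributes a constant multiple of
\begin{equation*}
\int_\R\operatorname{Av}\Big\langle\sum_l(\partial_{x_l}+k_l\bn\times)^2v+\partial_y^2v+\mathbf{G},\
\partial_{\theta_j}v\Big\rangle\,dy.
\end{equation*}
The operators $\partial_{x_l}+k_l\bn\times$ and $\partial_y$ are skew-symmetric and
commute with $\partial_{\theta_j}$, the function $\partial_{\theta_j}v$ decays in
$y$, and $\mathbf{G}$ does not depend on $\theta$. After integration by parts the
integrand is a $\theta_j$ derivative, so this contribution vanishes as well. The
third term gives the stated formula.
\end{proof}

Our first construction moves beams without changing their masses. Below,
$M'\in\{M,M/2\}$, and $E_j,\Phi_j$ are the lowest eigenvalue and the ground state
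of $\cL_j$.

\begin{lemma}\label{transport}
Consider a configuration with one frequency, or with two frequencies and
$\sigma\equiv0$. In the second case we use only harmonics of charge $1$, so that
$A_3=0$. Assume that $V_1^0$, and $V_2^0$ if present, are traps. Then there is a
function of the form \eqref{ansatz} for which $F$ and $I_j-M'$ are negligible, and
\begin{equation}\label{form1}
\begin{split}
&A_j=a_j(\Phi_j+\eta\psi_j),\qquad a_j=\sqrt{M'}+\tau q_j,\qquad(\psi_j,\Phi_j)=0,\\
&\ell^2\omega_j=\hx_j\cdot\mathbf{C}+E_j+\eta\lambda_j,
\end{split}
\end{equation}
where $q_j(s),\lambda_j(s)=O(1)$ are real and $\psi_j=O_\varpi(1)$. On any
subinterval in $s$, these properties determine $A_j,\omega_j,B,\widehat H$ up to
negligible errors.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{transport}]
When $\beta=0$, the map $\cN$ commutes with multiplication of $z$ and $H$ by a
common phase. It therefore preserves the class of trigonometric polynomials of
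charge $1$, and the restriction in the statement is consistent. In both cases
$\sigma T_j=0$.

We substitute \eqref{form1} into \eqref{env} and divide by $\eta a_j$. Since
$\ell/\eta=\tau$ and $\ell\leq\eta\leq\tau$, the resonant equations become
\begin{equation}\label{tr}
(E_j-\cL_j)\psi_j+\lambda_j\Phi_j=iy_0'\,\partial_Y\Phi_j+\tau G_j,
\end{equation}
where $G_j=O_\varpi(1)$ has Lipschitz constant $O(1)$ in all the unknowns
$(q,\lambda,\psi,B,\widehat H)$. We impose \eqref{BH} and
\begin{equation*}
\begin{split}
&\psi_j=(E_j-\cL_j)^{-1}(iy_0'\,\partial_Y\Phi_j+\tau G_j),\qquad
\lambda_j=\tau\re(G_j,\Phi_j),\\
&q_j=\tau^{-1}\Big(\big[M'-(I_j-a_j^2)\big]^{1/2}-\sqrt{M'}\Big).
\end{split}
\end{equation*}
The last equation says that $I_j=M'$. By \eqref{mass}, the quantity $I_j-a_j^2$ and
its Lipschitz constant are $O(\eta^2)$. The unknowns enter $A_j$ with a factor
$\tau$ or $\eta$. Thus all the right-hand sides have Lipschitz constant $O(\tau)$,
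and Lemma \ref{iter} solves the system up to negligible errors. It also gives the
uniqueness statement, because the system is local in $s$.

We have not yet imposed the imaginary part of the $\Phi_j$ component of \eqref{tr}.
So, up to a negligible error,
\begin{equation*}
F=z_0\sum_ji\varepsilon_j(s)\Phi_je^{i\theta_j}
\end{equation*}
with real functions $\varepsilon_j$. Lemma \ref{noether} then gives, again up to a
negligible error,
\begin{equation*}
\frac{dI_j}{dt}=2\sum_l\big[\sqrt{M'}\,\delta_{jl}+O(\tau)\big]\varepsilon_l.
\end{equation*}
The left-hand side is negligible, and hence so are the $\varepsilon_l$.
\end{proof}

Our second construction combines two beams into one. Let
\begin{equation*}
J=[-\Lambda^2,\Lambda^2],\qquad J_-=[-\Lambda^2,-\Lambda^2+2],\qquad J_+=[\Lambda^2-2,\Lambda^2].
\end{equation*}
For $s\in J$ we consider a configuration with two frequencies, $y_0$ constant, and
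\begin{equation}\label{conv}
\begin{split}
&\sigma(s)=(1+e^{-s})^{-1},\\
&\bV^0=V_\ast(Y+D_\ast)\hx_1+V_\ast(Y-D_\ast)\hx_2,\qquad\bV^1=\delta(s)W(Y)\hx_1.
\end{split}
\end{equation}
The real function $\delta$ is an additional unknown. We have $V_3^0=U_{D_\ast}$,
$V_1^1=V_3^1=\delta W$, and $V_2^1=0$. By \eqref{tune},
\begin{equation}\label{res}
E_3=E_1+E_2.
\end{equation}

\begin{lemma}\label{convert}
There are $\delta=O(1)$ and a function of the form \eqref{ansatz} on $J$, with
negligible residual, such that
\begin{equation}\label{en}
\|A_1\|_{L^2}^2+\|A_2\|_{L^2}^2+2\|A_3\|_{L^2}^2=2M'+O(\tau)
\end{equation}
and the following hold up to negligible errors.

(a) On $J_-$ it is the solution of Lemma \ref{transport} with the two frequencies
$\xi_1,\xi_2$, the masses $M'$, the same $\bV$, and $\sigma$ replaced by $0$.

(b) On $J_+$ it is the solution of Lemma \ref{transport} with the single frequency
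$\xi_3$, the mass $M'$, the same $\bV$ and $\sigma$, and the phase
$\theta_3\pm\pi/2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{convert}]
Since $k=(2,1)$, we have $k\cdot\hx_3\neq0$. Let
\begin{equation*}
g=2|k\cdot\hx_3|\int_\R\Phi_1\Phi_2\Phi_3\,dY>0,\qquad\Theta(s)=g\sqrt{M'}\log(1+e^s).
\end{equation*}
The number $g$ takes only finitely many values. The functions
\begin{equation*}
a_1^0=a_2^0=\sqrt{M'}\sech\Theta,\qquad a_3^0=\sqrt{M'}\tanh\Theta
\end{equation*}
solve the three-wave system
\begin{equation}\label{3w}
a_1'=-g\sigma a_2a_3,\qquad a_2'=-g\sigma a_1a_3,\qquad a_3'=g\sigma a_1a_2.
\end{equation}
Their logarithmic derivatives are $O(1)$, and $a_3^0\approx\sigma$. Let
$\iota_1=\iota_2=1$ and $\iota_3=-i\operatorname{sgn}(\mu k\cdot\hx_3)$. We look for
a solution with
\begin{equation}\label{form2}
\begin{split}
&A_j=\iota_ja_j(\Phi_j+\ell\psi_j),\qquad a_j=a_j^0e^{\tau q_j},\qquad(\psi_j,\Phi_j)=0,\\
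&\ell^2\omega_j=\hx_j\cdot\mathbf{C}+E_j+\ell\lambda_j,\qquad\lambda_3=\lambda_1+\lambda_2,
\end{split}
\end{equation}
where $q_j,\lambda_j=O(1)$ are real and $\psi_j=O_\varpi(1)$. By \eqref{res}, this
is consistent with $\omega_3=\omega_1+\omega_2$. The identity \eqref{en} follows
from \eqref{form2}.

\emph{Step 1: weights in $s$.} We will divide the $j$th equation by $a_j$, which is
very small at one end of $J$. To justify this, we give the harmonic
$e^{i(m\cdot\theta+p\cdot\varphi)}$ a weight that is the product of two factors.
The first is $\sech\Theta$ if $m_1\neq m_2$, and $1$ otherwise. The second is
$\sigma$ if the charge is different from $1$, and $1$ otherwise. We require the
coefficients of $B$ and $\widehat H$ to satisfy their bounds with these additional
weights. The terms $w$ and $A_je^{i\theta_j}$ already do.

The map $\cN$ respects the weights. Indeed, if a product of harmonics and their
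conjugates has $m_1\neq m_2$, then so does one of its factors. Also, every monomial
in \eqref{N} either contains $\beta$, which carries the factor $\sigma$, or has
exactly one more unconjugated than conjugated factor. In the latter case, if the
product has charge different from $1$, then so does one of the harmonics from which
it is formed. It follows that $H^0$ obeys the weights, and that Lemma \ref{expand}
holds in the weighted classes. The weight of $e^{i\theta_j}$ is comparable to
$a_j$. Hence $\mathcal{R}_j/a_j$ is $O_\varpi(1)$, with Lipschitz constant $O(1)$.

\emph{Step 2: the equations.} Let $\widetilde S_j$ and $\widetilde T_j$ be the
values of $S_j$ and $T_j/(\iota_ja_j)$ when $\psi=0$. Then $\widetilde S_j$ is
real, and
\begin{equation*}
(\widetilde T_1,\widetilde T_2,\widetilde T_3)=2i|k\cdot\hx_3|
\Big(-\frac{a_2a_3}{a_1}\Phi_2\Phi_3,\ -\frac{a_1a_3}{a_2}\Phi_1\Phi_3,\
\frac{a_1a_2}{a_3}\Phi_1\Phi_2\Big)
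\end{equation*}
is purely imaginary. We divide \eqref{env} by $\ell\iota_ja_j$ and obtain the
equations
\begin{equation}\label{cv}
(E_j-\cL_j)\psi_j+(\lambda_j-V_j^1-\widetilde S_j)\Phi_j
+\eta\Big[i\frac{a_j'}{a_j}\Phi_j-\sigma\widetilde T_j\Big]=\ell G_j.
\end{equation}
Here $G_j=O_\varpi(1)$ has Lipschitz constant $O(\tau)$ in $q$ and $O(1)$ in the
other unknowns.

The real parts of the $\Phi_j$ components of \eqref{cv} are
\begin{equation*}
\lambda_j=\int_\R V_j^1\Phi_j^2\,dY+\rho_j,\qquad
\rho_j=\int_\R\widetilde S_j\Phi_j^2\,dY+\ell\re(G_j,\Phi_j).
\end{equation*}
By \eqref{tune} and the relation $\lambda_3=\lambda_1+\lambda_2$, these three
equations are equivalent to
\begin{equation}\label{c1}
\delta=\rho_1+\rho_2-\rho_3,\qquad\lambda_1=\delta\int_\R W\Phi_1^2\,dY+\rho_1,\qquad
\lambda_2=\rho_2.
\end{equation}
The components orthogonal to $\Phi_j$ are
\begin{equation}\label{c2}
\psi_j=(E_j-\cL_j)^{-1}\big[(V_j^1+\widetilde S_j)\Phi_j+\eta\sigma\widetilde T_j+\ell G_j\big].
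\end{equation}
The imaginary parts of the $\Phi_j$ components are the equations \eqref{3w}, with
the additional terms $\tau a_j\im(G_j,\Phi_j)$. Let
\begin{equation*}
\Gamma_1=\Theta'\tanh\Theta,\qquad\Gamma_2=\Theta'/(\sinh\Theta\cosh\Theta).
\end{equation*}
In terms of $q$ these equations are
\begin{equation}\label{c3}
\begin{split}
&q_1'=-\Gamma_1(q_2+q_3-q_1)+f_1,\\
&q_2'=-\Gamma_1(q_1+q_3-q_2)+f_2,\\
&q_3'=\Gamma_2(q_1+q_2-q_3)+f_3.
\end{split}
\end{equation}
Here $f_j$ is the sum of $\im(G_j,\Phi_j)$ and the quadratic remainder of the
exponential, which is $O(\tau)$. Thus $f_j=O(1)$, with Lipschitz constant $O(\tau)$
in $q$ and $O(1)$ in the other unknowns. We impose the boundary conditions
\begin{equation}\label{bc}
q_3(-\Lambda^2)=0,\qquad q_1(\Lambda^2)=q_2(\Lambda^2),\qquad I_1(-\Lambda^2)=M'.
\end{equation}
The last condition can be written as
\begin{equation*}
q_1=(2\tau)^{-1}\log\frac{M'-(I_1-a_1^2)}{(a_1^0)^2}\quad\text{ at }s=-\Lambda^2.
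\end{equation*}
By \eqref{mass}, the right-hand side and its Lipschitz constant are
$O(\ell^2/\tau)$.

\emph{Step 3: the linear problem.} Regard $f_1,f_2,f_3$ and $q_1(-\Lambda^2)$ as
given, of size $O(\varepsilon)$. We claim that \eqref{c3}, with the first two
conditions in \eqref{bc}, has a unique solution, and that $q=O(\varepsilon)$. The
functions $\Gamma_1,\Gamma_2$ are positive and bounded with all their derivatives.
Moreover $\Gamma_1$ decays exponentially as $s\to-\infty$, and $\Gamma_2$ decays
exponentially as $s\to\infty$.

The difference $q_-=q_1-q_2$ satisfies $q_-'=2\Gamma_1q_-+f_1-f_2$. We solve this
backward from $q_-(\Lambda^2)=0$ and obtain $|q_-|\leq\int_J|f_1-f_2|$. This
determines the value at $-\Lambda^2$ of $q_+=q_1+q_2$. We then solve forward
\begin{equation*}
q_+'=-2\Gamma_1q_3+f_1+f_2,\qquad q_3'=\Gamma_2(q_+-q_3)+f_3.
\end{equation*}
Let $Z=|q_+(-\Lambda^2)|+\sum_j\int_J|f_j|$. For $s\leq0$ the second equation gives
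$|q_3(s)|\leq\sup_{s'\leq s}|q_+(s')|+Z$. Since $\Gamma_1$ is integrable on
$(-\infty,0]$, Gronwall's inequality gives $|q_+|+|q_3|\leq CZ$ for $s\leq0$. For
$s\geq0$ let $Z_3(s)=Z+\sup_{[0,s]}|q_3|$. The first equation gives
$|q_+(s)|\leq C(1+s)Z_3(s)$, and then the second gives
\begin{equation*}
Z_3(s)\leq CZ+C\int_0^s(1+s')\Gamma_2(s')Z_3(s')\,ds'.
\end{equation*}
Hence $Z_3\leq CZ$ and $|q_+|\leq C\Lambda^2Z$. The derivatives of $q$ are
estimated from the equations, and the claim follows.

Now order the unknowns as $\delta,\lambda,\psi,B,\widehat H,q$. The equations
\eqref{c1}, \eqref{c2}, \eqref{BH}, and the solution operator of the linear problem
define a map that satisfies the hypotheses of Lemma \ref{iter}. We obtain a
solution with negligible residual.

\emph{Step 4: the ends.} In this step all identities hold up to negligible errors.
On $J_+$ the weight $\sech\Theta$ is negligible, so only the harmonics with
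$m_1=m_2$ remain. These depend on $\theta$ only through $\theta_3$. Hence $I_1$ and
$I_2$ are both equal, on $J_+$, to the mass associated with the single frequency
$\xi_3$. By Lemma \ref{noether} and \eqref{bc}, it follows that $I_1=I_2=M'$ on all
of $J$. On $J_+$ we have $a_3=\sqrt{M'}+O(\tau)$, and the factor $\iota_3$ can be
absorbed into the phase. Since $\ell=\eta\tau$, the function $A_3$ and the
frequency $\omega_3$ have the form \eqref{form1}. Part (b) now follows from the
uniqueness in Lemma \ref{transport}.

On $J_-$ the weight $\sigma$ is negligible, so we may discard $\beta$ and all the
harmonics of charge different from $1$. There $a_1,a_2=\sqrt{M'}+O(\tau)$, and part
(a) follows in the same way.
\end{proof}

\section{Proof of Theorem \ref{Main2}}\label{proof}

We identify $\Z^2$ with the Gaussian integers. For $n\geq n_0$ let
\begin{equation*}
N_n=2^{n/2},\qquad\ell_n=N_n^{-\epsilon_n},\qquad\tau_n=\ell_n^{\epsilon_n},\qquad
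r_n=\lceil1/(1000\epsilon_n)\rceil.
\end{equation*}
The integer $n_0$ and the nonincreasing sequence $\epsilon_n\to0$ will be chosen at
the end. We require that
\begin{equation}\label{slow}
n^{-1/4}\leq\epsilon_n\leq10^{-3},\qquad n(\epsilon_n-\epsilon_{n+1})\leq1/2,\qquad
r_{n+1}\leq r_n+1.
\end{equation}
These conditions allow $\epsilon_n$ to tend to $0$ arbitrarily slowly. They imply
\eqref{param} with $r=r_n$, and they imply that $\ell_{n+1}/\ell_n$ and
$\tau_{n+1}/\tau_n$ lie in $[1/2,2]$.

We attach to $n$ the two control frequencies $\lceil\ell_n^{-2}\rceil^lb_l$, with
$l=1,2$ if $n$ is even and $l=3,4$ if $n$ is odd. In the $n$th stage we use the four
frequencies attached to $n$ and $n+1$; they satisfy (iv) of section \ref{approx}.
We write $N,\ell,\tau,r$ for the parameters of this stage and $N',\ell'$ for those
of the next one. We take $C_l=C_\ast$ for the pair attached to $n$ and
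$C_l=C_\ast N\ell^2/(N'\ell'^2)$ for the pair attached to $n+1$. Here $C_\ast$ is a
large constant that depends only on $V_\ast$. Until the last step of the stage,
$\chi_l=1$ for the first pair and $\chi_l=0$ for the second.

We say that the \emph{initial state of stage $n$} consists of four configurations,
indexed by $j\in\Z/4\Z$, each with one frequency and with
\begin{equation}\label{state}
\begin{split}
&\xi^{(j)}=i^j(1+i)^n,\qquad y_0=y^{(j)}=j\pi/2+n\pi/4,\\
&\bV=2V_\ast(Y)\,\hx^{(j)},\qquad\sigma=0,\qquad M'=M.
\end{split}
\end{equation}
The stage leads from this state to the initial state of stage $n+1$ in five steps.
Step 4 has length $2\Lambda^2$ in $s$, and the others have bounded length.
Consecutive steps overlap on an $s$-interval of length $1$. The data are
independent of $s$ on all the overlaps, except the two that involve Step 4. In
Steps 1--3 we take $\sigma=0$.

\emph{Step 1: splitting.} For each $j$ we take $\bV=\bV^0=U_{D(s)}(Y)\hx^{(j)}$,
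where $D(s)=O(1)$ increases smoothly from $0$ to $\Lambda^2$. The centers are
$\pm D(s)$. By Lemma \ref{wells} (a), we can apply Lemma \ref{transport} in the
class of even functions, with $M'=M$.

\emph{Step 2: translation.} There are now eight configurations, two for each
frequency, with $\bV=V_\ast(Y)\hx^{(j)}$ and $M'=M/2$. Their positions $y_0(s)$ move
monotonically from $y^{(j)}\pm\Lambda^2\ell$ to $y^{(j)}\pm(\pi/4-\Lambda^2\ell)$.
We apply Lemma \ref{transport} to each of them.

\emph{Step 3: approach.} At each of the four points $y_0=y^{(j)}+\pi/4$ we use the
two frequencies $\xi_1=\xi^{(j)}$, $\xi_2=\xi^{(j+1)}$, with $M'=M/2$ and
\begin{equation*}
\bV^0=V_\ast(Y+D(s))\hx_1+V_\ast(Y-D(s))\hx_2.
\end{equation*}
Here $D$ decreases from $\Lambda^2$ to $D_\ast$, and $\bV^1=0$ during this motion.
Each $V_l^0$, $l=1,2$, is a translate of $V_\ast$, so Lemma \ref{transport} applies.
The step continues through the interval $J_-$ of Step 4. On the first half of $J_-$
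we turn on the term $\bV^1$ of \eqref{conv} with a smooth cutoff. The second half is
the overlap.

\emph{Step 4: conversion.} We apply Lemma \ref{convert} at the four points
simultaneously, with $M'=M/2$. The function $\sigma$ is the same at all of them. The
new frequencies are $\xi_3=\xi^{(j)}+\xi^{(j+1)}=i^j(1+i)^{n+1}$.

\emph{Step 5: resetting.} We apply Lemma \ref{transport} with the single frequency
$\xi_3$ and $M'=M/2$. On the first half of $J_+$, which is the overlap, the data are
those of \eqref{conv}. On the second half we cut $\sigma$ and $\bV^1$ off to $0$.
Next we deform $\bV^0$ along a line segment to
\begin{equation*}
(\ell/\ell')^2\,V_\ast(\ell Y/\ell')\,\hx_3.
\end{equation*}
During this deformation $\hx_3\cdot\bV^0$ stays in a compact family of nonzero,
nonpositive potentials, so it is a trap. Finally we rotate $(\chi_1,\chi_3)$ so that
the pair of control frequencies attached to $n$ is turned off and the pair attached
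to $n+1$ is turned on.

Since $N'^2=2N^2$, the mass $M/2$ in the normalization of stage $n$ is the mass $M$
in the normalization of stage $n+1$. By \eqref{w} and the choice of the constants
$C_l$, the control wave at the end of Step 5 is exactly that of \eqref{state} with
$n$ replaced by $n+1$.

We now combine the pieces, first in space. At any time during a step there are four
or eight configurations, with the same $\beta$, $w^0$, and $H^0$. The centers of
different configurations are at distance at least $\Lambda^2\ell$ from each other on
the circle. Let $(z^a,H^a)$ be the corresponding solutions, with positions $y_0^a$
and with the angles replaced by their values as functions of $(t,x)$. Fix
$\chi\in C_0^\infty((-1,1))$ equal to $1$ near $0$, and define on $\T^3$
\begin{equation}\label{sum}
\begin{split}
z&=w^0+\sum_a\chi(y-y_0^a)(z^a-w^0),\\
H&=H^0+\sum_a\chi(y-y_0^a)(H^a-H^0).
\end{split}
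\end{equation}
The functions $z^a-w^0$ and $H^a-H^0$ are $O_\varpi(1)$, each with its own weight
$\varpi_a$. The residual of \eqref{sum} is $F^0+\sum_a\chi(y-y_0^a)(F^a-F^0)$, plus
terms of two kinds. The first kind contain factors from two different
configurations. For these we use
\begin{equation}\label{sep}
\varpi_a\varpi_{a'}\leq Ce^{-c_0\Lambda^2/2}(\varpi_a+\varpi_{a'}),\qquad a\neq a'.
\end{equation}
The second kind come from the cutoff, and are supported where
$\varpi_a\leq e^{-c/\ell}$. Both kinds are negligible, so the residual of
\eqref{sum} is negligible.

Next we check that consecutive steps agree on their overlap, up to negligible errors.
For Steps 3, 4 and for Steps 4, 5 this is Lemma \ref{convert} (a) and (b).

Consider Steps 1, 2. The two solutions of Step 2 with frequency $\xi^{(j)}$ have the
same data in their own variables $Y$, so they are translates of each other and have
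the same $\omega$. Give them the same phase and form $z^a+z^{a'}-w^0$ and
$H^a+H^{a'}-H^0$. By \eqref{sep}, this pair has negligible residual for the
configuration of Step 1 with $D=\Lambda^2$, and its mass is $M/2+M/2=M$. It is even,
and by Lemma \ref{wells} (a) it has the form \eqref{form1} up to negligible errors.
By the uniqueness in Lemma \ref{transport}, it agrees with the solution of Step 1.
The same argument, with two different angles, applies to Steps 2, 3.

Finally consider Step 5 and the first step of stage $n+1$. The construction in Lemma
\ref{transport} is local in $s$, so on the overlap both solutions involve only the
control frequencies attached to $n+1$. The two functions $H^0$ agree up to a
negligible error, by Lemma \ref{iter}. The parameters of the two stages are
comparable. Hence the solution of stage $n+1$, written in the variables of stage $n$,
has the form \eqref{ansatz}, \eqref{form1} for the configuration of Step 5, with
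$c_0$ halved. The uniqueness in Lemma \ref{transport} applies again. The constants
here depend on $r_n$ and $r_{n+1}\leq r_n+1$.

On each overlap the frequencies $\omega_j$ also agree up to negligible errors. We
choose the constants of integration in the phases successively, so that the phases
agree at one point of the overlap. Then the two triples $(\beta,z,H)$ differ by a
negligible amount there, and we join them with a partition of unity in $s$. The
residual remains negligible.

It remains to collect the estimates in stage $n$. Its duration is at most
$C\Lambda^2\tau$. A space-time derivative costs at most $CN^2$ on $z$ and $F$. It
costs at most $C\ell^{-8}$ on $H$, because $H$ contains only low harmonics. Hence, up
to factors $C\Lambda^C$ with $C=C(M,r,K)$,
\begin{equation*}
\begin{split}
&[\beta]_r\lesssim\ell^{1/2}\tau^{-1-r}\leq\ell^{1/3},\qquad
[H]_r\lesssim N^{-1/2}\ell^{-13-8r}\leq N^{-1/3},\\
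&[F]_r(1+[z]_r)^r\lesssim N^{-K+C_1+2r+2r^2},
\end{split}
\end{equation*}
where $C_1$ is an absolute constant. We take $K=C_1+5r^2$. From \eqref{wsize} and
\eqref{ansatz} we also have, with $\alpha=1-1/(2r)$,
\begin{equation*}
\begin{split}
&\|z\|_{C^\alpha}\lesssim N^{-1/2}\ell^{-5}+N^{\alpha-1}\ell^{-1/2}\lesssim N^{-1/(4r)},\\
&\|\nabla z\|_{L^1}\lesssim N^{-1/2}\ell^{-5}+\ell^{1/2}.
\end{split}
\end{equation*}

In $\|\nabla z\|_{L^2}^2$, the contributions of $w$, of $B$, of the $y$ derivatives,
and of the products of different configurations are $O(\tau)$. Thus
\begin{equation*}
\|\nabla z\|_{L^2}^2=(2\pi)^2\sum_a\sum_j|\hx_j|^2\|A^a_j\|_{L^2_Y}^2+O(\tau)
=16\pi^2M+O(\tau).
\end{equation*}
Indeed, up to $O(\tau)$ the inner sum is $M/2$ for each of the eight configurations
of Step 2. It is $M$ for each of the four configurations of the other steps; in
Step 4 this is \eqref{en}.

Consequently, for each $r$ there is $N_\ast(r)$ with the following property. If
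$N_n\geq N_\ast(r_n)$, then the construction of stage $n$ is valid, its duration is
at most $\tau_n^{1/2}$, and throughout the stage each of the quantities
\begin{equation*}
\begin{split}
&[\beta]_r,\qquad[H]_r,\qquad[F]_r(1+[z]_r)^r,\\
&\|z\|_{C^{1-1/(2r)}},\qquad\|\nabla z\|_{L^1},\qquad
\big|\|\nabla z\|_{L^2}^2-16\pi^2M\big|,
\end{split}
\end{equation*}
with $r=r_n$, is at most $1/(2r_n)$. The number $N_\ast(r)$ does not depend on the
sequence $\epsilon_n$. We now choose $n_0$ large, and $\epsilon_n\to0$ subject to
\eqref{slow}, so slowly that $N_n\geq N_\ast(r_n)$ for all $n\geq n_0$.

Since $\tau_n\leq2^{-\sqrt n/2}$, the sum of the durations of the stages is less than
$1$ if $n_0$ is large. We translate time so that the stages accumulate at $t=1$. As
$r_n\to\infty$, the bounds above give (a) and (b). This proves Theorem \ref{Main2}.

\end{document}
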